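# A trial-function proof of Steklov monotonicity for regular polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Gui, Hu, Li and Yao proved that the first nonzero Steklov eigenvalue of the regular $N$-gon of fixed perimeter increases strictly with $N$. We prove this with one trial function. The proof does not locate the symmetry class of the first eigenfunctions, and it uses no Perron–Frobenius theorem. The same trial function also leads to strict monotonicity of the $k$-th eigenvalue for $N>k$.

## 1. Introduction

Let $\Omega_N$ be the regular $N$-gon of perimeter $2\pi$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$, counted with multiplicity, are the numbers $\sigma$ for which some nonzero $u\in H^1(\Omega_N)$ satisfies
$$
\int_{\Omega_N}\nabla u\cdot\nabla\bar\varphi\,dx=\sigma\int_{\partial\Omega_N}u\bar\varphi\,ds
\qquad\text{for all }\varphi\in H^1(\Omega_N).
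$$
All functions are complex-valued. We give a new proof of the main theorem of [1].

**Theorem 1** (Cheng, Gui, Hu, Li, Yao [1, Theorem 1.1]). *For every $N\ge3$,*
$$\sigma_1(\Omega_N)<\sigma_1(\Omega_{N+1}).$$

**Previous proofs.** The simplest earlier proof we know is that of Cheng and Zhang [2, Section 3]. It is part of their work on the polygonal Weinstock inequality, a much harder result that contains Theorem 1. Both [1] and [2] transfer the problem to the circle, where the frequencies split into residue classes modulo $N$. Both then take two further steps.

1. *Localization.* They show that $\sigma_1$ comes from the classes $\pm1$. In [1] this uses Courant's nodal theorem, corner asymptotics and an Euler count for the nodal graph. In [2] these are replaced by a lemma on the nonvanishing of the first Fourier mode of a first eigenfunction.
2. *Perron comparison.* They identify $1/\sigma_1$ with the norm of an infinite matrix with positive entries. They then obtain a positive top eigenvector of the matrix for $N+1$ and test the matrix for $N$ against it.

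**What is new.** We remove the first step and replace the second by a termwise comparison of two series. Take an eigenfunction of $\Omega_{N+1}$ in *any* residue class $r$, delete its constant term, and substitute
$$
\sum_m a_m e^{i(r+m(N+1))t}\quad\longmapsto\quad\sum_m |a_m|\,e^{i(r+mN)t}.
$$
With $r$ suitably normalized, the result is an admissible trial function for $\Omega_N$ with a strictly smaller Rayleigh quotient. So we never need to know which class carries $\sigma_1$. Strictness follows because a single exponential is not an eigenfunction, so no matrix operator or positive eigenvector is needed either.

The authors of [1] name their localization step as the main obstruction to going beyond $\sigma_1$. In Section 4, which is not needed for Theorem 1, we prove the following extension. To our knowledge it is new for $k\ge3$.

**Theorem 2.** *If $N\ge3$ and $1\le k\le N-1$, then $\sigma_k(\Omega_N)<\sigma_k(\Omega_{N+1})$.*

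That section also recovers the description of the first eigenspace in [1, Theorem 1.2]. The asymptotic expansion [1, Theorem 1.3] is a separate result and is not treated here.

**What is borrowed.** The transfer to the circle is classical [6]. Its use for this problem, the coefficients (4) and their monotonicity, and the matching of frequencies for $r=1$ come from [1]. Replacing coefficients by their moduli is a classical device, which also underlies the Perron argument in [1]. No result of [1] or [2] is assumed below.

## 2. The problem on the circle

The Schwarz–Christoffel map
$$F(z)=c\int_0^z(1-\zeta^N)^{-2/N}\,d\zeta$$
takes the unit disk conformally onto a regular $N$-gon. It extends to a homeomorphism of the closures, and it is conformal across the circle except at the $N$-th roots of unity [3]. Choose $c>0$ so that the perimeter is $2\pi$. Arclength then pulls back to $w_N(t)\,dt$, where
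$$
w_N(t)=|F'(e^{it})|=C_N\,|\sin(Nt/2)|^{-2/N},\qquad \frac1{2\pi}\int_0^{2\pi}w_N\,dt=1 .
$$

Write $e_k(t)=e^{ikt}$ and $g=\sum_k\hat g(k)e_k$. The *frequencies* of $g$ are the integers $k$ with $\hat g(k)\neq0$. On the Sobolev space $H^{1/2}$ of the circle put
$$
E(g,h)=\sum_k|k|\,\hat g(k)\overline{\hat h(k)},\qquad
Q_N(g,h)=\frac1{2\pi}\int_0^{2\pi}g\bar h\,w_N\,dt ,
$$
and abbreviate $E(g)=E(g,g)$ and $Q_N(g)=Q_N(g,g)$. The form $Q_N$ is continuous on $H^{1/2}$, because $w_N\in L^{4/3}$ and $H^{1/2}$ embeds in $L^8$.

Composition with $F$ preserves harmonicity and the Dirichlet integral. It identifies the two $H^1$ spaces, since on a bounded Lipschitz domain a function with finite Dirichlet integral belongs to $H^1$ [5, §1.1.11]. It commutes with traces, since $F$ is a diffeomorphism up to the boundary away from finitely many points. On the disk, the trace space is $H^{1/2}$, and the harmonic extension of $g$ has Dirichlet integral $2\pi E(g)$. The Steklov problem on $\Omega_N$ therefore becomes
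$$
E(g,h)=\sigma\,Q_N(g,h)\qquad\text{for all }h\in H^{1/2},\tag{1}
$$
and Rayleigh's principle reads
$$
\sigma_1(\Omega_N)=\min\left\{\frac{E(h)}{Q_N(h)}:\ 0\ne h\in H^{1/2},\ Q_N(h,1)=0\right\}.\tag{2}
$$

An eigenfunction $g$ with $\sigma>0$ satisfies $Q_N(g,1)=0$. It also has *at least two frequencies*: for $g=e_k$, equation (1) would say $|k|=\sigma w_N$, and $w_N$ is not constant.

The weight $w_N$ is even and $2\pi/N$-periodic. So its frequencies are multiples of $N$, and $v_j(N):=\hat w_N(jN)$ is real and even in $j$. For any integer $r$,
$$
Q_N\Big(\sum_m a_me_{r+mN}\Big)=\sum_{m,n}v_{m-n}(N)\,a_m\bar a_n .\tag{3}
$$
This is immediate for finite sums. By continuity it holds in $H^{1/2}$, with the right side read as the limit of the sums over $|m|,|n|\le J$.

To compute $v_j=v_j(N)$, put $\alpha=1/N$ and $x=Nt/2$. Then $v_j=\frac{C_N}{\pi}\int_0^\pi(\sin x)^{-2\alpha}\cos (2jx)\,dx$. Integrating the identity
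$$
\frac{d}{dx}\Big[(\sin x)^{1-2\alpha}\cos((2j+1)x)\Big]
=(\sin x)^{-2\alpha}\Big[(j+1-\alpha)\cos((2j+2)x)-(j+\alpha)\cos(2jx)\Big]
$$
over $(0,\pi)$ gives $(j+1-\alpha)v_{j+1}=(j+\alpha)v_j$. Since $v_0=1$,
$$
v_j(N)=\prod_{l=0}^{|j|-1}\frac{l+1/N}{l+1-1/N}.\tag{4}
$$
Each factor is positive and strictly decreasing in $N$, so
$$
0<v_j(N+1)<v_j(N)\qquad(j\ne0).\tag{5}
$$

## 3. Proof of Theorem 1

Translation by $2\pi/(N+1)$ preserves $E$ and $Q_{N+1}$. It therefore acts on the finite-dimensional eigenspace of $\sigma_1(\Omega_{N+1})$, and has an eigenvector $g$ there. The frequencies of $g$ lie in a single class $r+(N+1)\mathbb Z$, where we take $1\le r\le N+1$. We may assume $r\ne N$, since if $r=N$ we can use $\bar g$, which has $r=1$. Write
$$
f=g-\hat g(0)=\sum_m a_m\,e_{r+m(N+1)},\qquad\text{and set}\qquad h=\sum_m|a_m|\,e_{r+mN}.
$$

*The energy does not increase.* If $m\ge0$, then $0<r+mN\le r+m(N+1)$. If $m<0$, then $r+m(N+1)<r+mN\le0$, unless $(r,m)=(N+1,-1)$. That exception is the constant term of $f$, which is zero. Hence $h\in H^{1/2}$ and
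$$E(h)\le E(f)=E(g).$$

*The mass strictly increases.* Since $Q_{N+1}(g,1)=0$, we have $Q_{N+1}(f)=Q_{N+1}(g)+|\hat g(0)|^2$. So by (3),
$$
Q_N(h)-Q_{N+1}(g)=|\hat g(0)|^2+\sum_{m\ne n}\Big[v_{m-n}(N)\,|a_ma_n|-v_{m-n}(N+1)\operatorname{Re}(a_m\bar a_n)\Big].
$$
By (5), each bracket is nonnegative, and it is positive when $a_ma_n\ne0$. As $g$ has at least two frequencies, either $\hat g(0)\neq0$ or two of the $a_m$ are nonzero. Hence $Q_N(h)>Q_{N+1}(g)$.

*The function $h$ is admissible.* Since $N\nmid r$, no frequency of $h$ is a multiple of $N$. Hence $Q_N(h,1)=0$.

Now (2) gives
$$
\sigma_1(\Omega_N)\le\frac{E(h)}{Q_N(h)}<\frac{E(g)}{Q_{N+1}(g)}=\sigma_1(\Omega_{N+1}).\qquad\blacksquare
$$

## 4. Higher eigenvalues

Fix $N\ge3$, and let $H_r\subset H^{1/2}$ consist of the functions with frequencies in $r+N\mathbb Z$. The spaces $H_0,\dots,H_{N-1}$ are mutually orthogonal for both $E$ and $Q_N$. The spectrum of (1), with multiplicity, is therefore the union of its spectra on these spaces.

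Let $\mu_r=\mu_r(N)$ and $\nu_r$ be the lowest and second lowest eigenvalues on $H_r$, counted with multiplicity. Thus $\mu_r$ is the minimum of $E/Q_N$ on $H_r\setminus\{0\}$, and every minimizer solves (1). We have $\mu_0=\mu_N=0$, and $\mu_r>0$ for $0<r<N$. Complex conjugation gives $\mu_r=\mu_{N-r}$ and $\nu_r=\nu_{N-r}$.

**Lemma 3.**

(a) *$\mu_{r-1}+\mu_{r+1}<2\mu_r$ for $0<r<N$.*

(b) *$\mu_s<\nu_r$ for all $r$ and $s$.*

*Proof.* (a) Let $g\in H_r$ be a minimizer with $Q_N(g)=1$. Then $e_{\pm1}g\in H_{r\pm1}$ and $Q_N(e_{\pm1}g)=1$. Since $|k-1|+|k+1|=2|k|$ for integers $k\ne0$,
$$
\mu_{r-1}+\mu_{r+1}\le E(e_{-1}g)+E(e_1g)=2E(g)=2\mu_r .
$$
(A version of this energy identity for real functions is used in [2].)

If equality holds, then $e_1g$ is an eigenfunction with eigenvalue $\mu_{r+1}$. Testing the equations for $g$ and $e_1g$ against $e_k$ and $e_{k+1}$, respectively, gives
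$$
|k|\,\hat g(k)=\mu_r\,\widehat{w_Ng}(k),\qquad |k+1|\,\hat g(k)=\mu_{r+1}\,\widehat{w_Ng}(k).
$$
Every frequency $k$ of $g$ then satisfies $1+1/k=\mu_{r+1}/\mu_r$. So $g$ has only one frequency, which is impossible.

(b) By conjugation, and since $\mu_0=0$, it suffices to treat $0\le r\le N/2\le s\le N-1$. The span of the first two eigenfunctions in $H_r$ contains some $g\ne0$ with $\hat g(r)=0$, and $E(g)\le\nu_rQ_N(g)$.

We close the gap in the frequencies of $g$. Put $m'=m-1$ for $m>0$ and $m'=m$ for $m<0$. Write
$$
g=\sum_{m\ne0}a_me_{r+mN},\qquad\text{and set}\qquad h=\sum_{m\ne0}|a_m|\,e_{s+m'N}.
$$
For $m>0$ we have $0<s+m'N<r+mN$, and for $m<0$ we have $r+mN\le s+m'N<0$. Hence $h\in H_s$ and $E(h)\le E(g)$, with strict inequality if $a_1\neq0$.

The factors in (4) are less than $1$, so $v_j$ decreases with $|j|$. Since $|m'-n'|\le|m-n|$, formula (3) gives $Q_N(h)\ge Q_N(g)$, first for finite sums and then by continuity. Thus
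$$
\mu_s\le \frac{E(h)}{Q_N(h)}\le\frac{E(g)}{Q_N(g)}\le\nu_r .
$$
If $\mu_s=\nu_r$, then $h$ is an eigenfunction and $\hat h(s)=|a_1|=0$. Testing (1) against $e_s$ then gives $0=\mu_s\sum_{m\neq0} v_{m'}|a_m|>0$, a contradiction. $\blacksquare$

**Proof of Theorem 2.** By (a), the sequence $\mu_0,\dots,\mu_N$ is strictly concave. It is also symmetric, so $\mu_0<\mu_1<\dots<\mu_{\lfloor N/2\rfloor}$. By (b), the $N$ lowest eigenvalues of $\Omega_N$ are $\mu_0,\dots,\mu_{N-1}$. Listing them in increasing order gives
$$
\sigma_k(\Omega_N)=\mu_{\lceil k/2\rceil}(N)\qquad(0\le k\le N-1).\tag{6}
$$

Let $1\le k\le N-1$ and $r=\lceil k/2\rceil$, so that $1\le r\le N-1$. The energy and mass comparisons in Section 3 apply to any eigenfunction $g$ of $\Omega_{N+1}$ in the class $r$. Taking one with eigenvalue $\mu_r(N+1)$, we obtain $h\in H_r$ with
$$
\mu_r(N)\le \frac{E(h)}{Q_N(h)}<\mu_r(N+1).
$$
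Applying (6) for $N$ and for $N+1$ completes the proof. $\blacksquare$

**Remarks.**

1. *The first eigenspace.* By Lemma 3, the value $\sigma_1(\Omega_N)=\mu_1=\mu_{N-1}$ occurs once in $H_1$, once in $H_{N-1}$, and in no other class. In particular it has multiplicity two. This is [1, Theorem 1.2].

2. *The limit.* For each $k\ge1$, $\sigma_k(\Omega_N)$ tends to the disk eigenvalue $r=\lceil k/2\rceil$. Testing with $e_r$ gives $\mu_r(N)\le r$. For the lower bound, take norms with respect to $dt/2\pi$. Since $w_5\in L^2$, formulas (4) and (5) and dominated convergence give $\|w_N-1\|_2^2=\sum_{j\ne0}v_j(N)^2\to0$. So for $N\ge2r$, uniformly in $g\in H_r$,
$$Q_N(g)\le\|g\|_2^2+\|w_N-1\|_2\,\|g\|_4^2\le\big(1/r+o(1)\big)E(g).$$

3. *The range of $k$.* Theorem 2 fails for $k=N=4$. The explicit spectrum of the square $(-1,1)^2$ begins $0,\ 0.688\ldots,\ 0.688\ldots,\ 1,\ 2.32\ldots$ [4, §3.1]. Hence $\sigma_4(\Omega_4)=\frac4\pi\cdot2.32\ldots>2\ge\mu_2(5)=\sigma_4(\Omega_5)$.
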